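# The Shortest Revenue Curve in Multidimensional Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal screens a quasilinear agent with private values over a compact set of outcomes. Every way of ranking the types on a line, possibly at random, generates a revenue curve, whose length we measure with a weak transport distance. We show that the optimal profit is the length of the shortest revenue curve, and that a shortest curve exists for every type distribution with a finite mean. This formula yields a necessary and sufficient condition for socially wasteful instruments to be useless. When the productive part of the problem is one-dimensional, regular, and free of pooling, the condition is explicit: the cost of the instruments, multiplied by the mass of higher types, must be a supermartingale. In that case the length also bounds the gain from any additional instrument, and equals it to first order in the stakes. Applications give exact conditions for the optimality of a product line and for the Atkinson–Stiglitz theorem with heterogeneous tastes.

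## 1 Introduction

Contracts often ask for more than money. A discount may require a coupon, and a benefit may require a day in a queue. Such requirements destroy surplus, so they can be justified only by what they reveal. Yang (2021) asks when a principal who can already screen with prices should use them. He shows that she should not if agents who value the productive allocation more also have stochastically lower costs of compliance. This condition is sufficient but not necessary. It is silent, for example, when the spread of costs varies across productive types and their mean does not.

An exact answer faces the basic difficulty of multidimensional screening. With one good, we rank buyers by value and read the optimal profit from the revenue curve (Myerson 1981; Bulow and Roberts 1989). With several instruments, the types have no natural order and there is no evident curve to draw.

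In this paper, we show that such a curve always exists. Give each type a rank $\theta$, possibly at random, so that ranks are uniform on $(0,1)$. At each rank, record the distribution of the valuation multiplied by $1-\theta$, the mass of higher ranks. This traces a curve of distributions. We measure a step along it by matching the types at the two ranks and giving each lower type the outcome with the greatest expected marginal revenue.

Our main result (Theorem 1) says that the optimal profit equals the length of the shortest such curve. It needs no density, independence, additivity, single crossing, or bound on the dimension. From it we obtain a necessary and sufficient condition for costly screening to be useless, for an arbitrary productive component with private values (Theorem 2).

In the textbook case of a one-dimensional productive component without pooling, the right ranking is the productive type itself. Costly screening is then useless if and only if $(1-\theta)c$ is a supermartingale, where $c$ is the cost of the instruments (Theorem 3). The condition concerns dispersion as well as correlation. With lognormal costs, for instance, an ordeal is profitable whenever relative dispersion falls with the type, however fast the mean cost falls. When the condition fails, we compute the first-order gain and construct mechanisms that approach it, for any joint distribution.

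The same argument determines when a one-dimensional product line is optimal without additive separability. It also determines when an income tax should be supplemented by distortions in goods markets.

### 1.1 Related Literature

Haghpanah and Hartline (2021) and Yang (2021) prove optimality by decomposing the type distribution into deterministic monotone paths. Our results show that the method becomes complete when paths may branch at random and only their conditional drift is counted. Yang (2025, 2026) gives optimality conditions and converses, including for ordeals, when types are one-dimensional.

Duality theories for multidimensional screening are available for smooth densities (Rochet and Choné 1998; Daskalakis, Deckelbaum, and Tzamos 2017; Kleiner and Manelli 2019). They are also available for finitely many types, with general distributions reached by approximation (Cai, Devanur, and Weinberg 2016; Carroll 2017). Carroll turns finite-type multipliers into the jump rates of a Markov process with Poisson resets. Section 4.2 uses the same device, and the finite-type case of Theorem 1 can be derived from it. To our knowledge, the length formula and the existence of an exact certificate for every integrable distribution are new. Brooks and Du (2024) minimize over ordered signals in the different problem of informationally robust design.

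Our distance is a barycentric weak transport cost, whose duality goes back to Strassen (1965) and Gozlan, Roberto, Samson, and Tetali (2017). Backhoff-Veraguas and Pammer (2022) connect such costs to the duality of Daskalakis, Deckelbaum, and Tzamos. Our supermartingale condition is a relative of the sweeping conditions of Rochet and Choné, and comparing one menu across conditional distributions is familiar from Courty and Li (2000).

Section 2 sets up the model, and Section 3 states the results. Section 4 gives the main proofs, Section 5 the applications, and Section 6 concludes. Appendix A contains the remaining proofs.

## 2 Model

**Screening problems.** Outcomes form a compact metric space $Y$. The agent's type is a random function $z\in C(Y)$ with law $\mu$ and $\mathbb E\|z\|<\infty$, where $\|\cdot\|$ is the supremum norm. A lottery $\lambda\in\Delta(Y)$ at price $t$ gives him $\lambda\cdot z-t$, where $\lambda\cdot z=\int z\,d\lambda$. Values and prices are net of production costs, so the principal receives $t$.

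There is a nonempty compact set $Y_0\subseteq Y$ of ***free outcomes***, with $\max_{Y_0}z=0$ for every type. Until Section 5.3, the reader may take $Y_0$ to be a single outside option.

A ***mechanism*** is a measurable map $z\mapsto(\lambda,t)$ that is incentive compatible (IC) and individually rational (IR) on a fixed Borel set of types of probability one. Let $\operatorname{Rev}(z)$ be the supremum of $\mathbb E[t]$ over mechanisms.

**Revenue curves.** For jointly distributed integrable random functions $Z,Z'$, and for laws $P,Q$, put
$$
e(Z,Z')=\mathbb E\Big[\max_y\mathbb E[Z(y)-Z'(y)\mid Z]\Big],\qquad d(P,Q)=\inf_{Z\sim P,\ Z'\sim Q}e(Z,Z'). \tag{1}
$$
When both functions have maximum zero on $Y_0$, the inner maximum is nonnegative: choose $y\in Y_0$ with $Z(y)=0$.

A ***ranking*** is a joint law of $(\theta,z)$ with $\theta$ uniform on $(0,1)$ and $z\sim\mu$. Its ***revenue curve*** is $\theta\mapsto Q_\theta$, the conditional law of $(1-\theta)z$ given $\theta$. For an interval $I$, let $Q_I$ be the law of the same variable given $\theta\in I$. The ***length*** of the curve is
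$$
L=\sup\sum_{j=0}^{n-1}d(Q_{I_j},Q_{I_{j+1}})\in[0,\infty], \tag{2}
$$
where the supremum is over disjoint, nondegenerate closed intervals $I_0<\dots<I_n$ in $(0,1)$. Intervals serve only to make null sets irrelevant.

A random function $G$, jointly distributed with $\theta$, is a ***supermartingale in $\theta$*** if the following holds. For all $\theta<\theta'$ outside one null set, its conditional laws at $\theta$ and $\theta'$ can be coupled as $(G,G')$ with $\mathbb E[G'\mid G]\le G$ pointwise, almost surely.

**Costly instruments.** Suppose that outcomes are pairs $(x,y)\in X\times Y$, valued at $v(x)-c(y)$ with $c\ge0$. Each of $v$ and $-c$ satisfies the assumptions above, and their joint law is arbitrary. Costly screening is ***useless*** if $\operatorname{Rev}(v-c)=\operatorname{Rev}(v)$.

**One-dimensional productive components.** For the explicit results, let $X\subset\mathbb R$ be compact, and let the type be $(\theta,z)$, where $\theta$ is the quantile of the productive type. The agent's payoff is
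$$
u(x,\theta)+\varepsilon z(y)-t,
$$
where $\varepsilon>0$ measures the ***stakes*** of the second component. That component need not be wasteful, and both allocations may be random.

The productive surplus is $s(x,\theta)$, so the principal's profit is $s-u+t$. We assume that $u$ is $C^2$ and $s$ is $C^1$ on $\operatorname{conv}(X)\times[0,1]$, with $u_\theta\ge0$ and $u_{x\theta}>0$.

The principal may also place a continuous weight $g(\theta)\ge0$ on the agent's payoff $U$. Her optimal value is then
$$
V(\varepsilon)=\sup\mathbb E\big[s(x,\theta)+\varepsilon\lambda\cdot z-(1-g(\theta))U\big].
$$
Define
$$
\Lambda(\theta)=\int_\theta^1(1-g),\qquad D(\theta)=\tfrac12\exp\Big(-\int_{1/2}^\theta\frac{dr}{\Lambda(r)}\Big),\qquad \omega=\frac{\Lambda}{D}.
$$
We assume $\Lambda>0$ on $(0,1)$. If $\Lambda(0)=0$, as in optimal taxation, we drop IR. Note that $D'=-D/\Lambda$ and $\omega'=g/D\ge0$.

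In this model, $Q_\theta$ and $Q_I$ denote conditional laws of $D(\theta)z$, and the $j$th term of (2) is multiplied by $\omega(\min I_j)$. Under profit maximization, $g=0$, $\Lambda=D=1-\theta$, and $\omega=1$, so the two definitions agree.

The productive component is ***regular*** if the virtual surplus $J=s-\Lambda u_\theta$ has a nondecreasing maximizer $x^*(\theta)$. It is ***separating*** if, in addition, $x^*$ is $C^1$ with positive derivative on $(0,1)$. Under regularity, screening $x$ alone yields $V_0=\int_0^1J(x^*(\theta),\theta)\,d\theta$, with transfers
$$
t^*(\theta)=u(x^*(\theta),\theta)-\int_0^\theta u_\theta(x^*(r),r)\,dr.
$$

### 2.1 Discussion of Assumptions

**Private Values.** In Theorems 1 and 2, the principal's costs do not depend on the type. Theorem 3 permits such dependence in the productive component. Yang (2021) permits it in both components, and his sufficient condition is more general in this respect.

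**Lotteries.** We optimize over random mechanisms. For an instrument with linear cost, a probability is the same as an intensity.

**Pooling.** Theorems 1 and 2 allow any pooling, including exclusion, ironing, and posted prices, but they involve a search over rankings. Theorem 3 removes the search. Its sufficiency part needs regularity, and its necessity part needs separation.

## 3 Main Results

**Theorem 1 (Shortest revenue curve).** *In every screening problem,*
$$
\operatorname{Rev}(z)=\min_{\text{rankings}}L,
$$
*and the minimum is attained. Hence a mechanism is optimal if and only if its profit is the length of some revenue curve.*

The next result identifies all joint distributions under which costly instruments can be ignored.

**Theorem 2 (Costly screening).** *Costly screening is useless if and only if there are a ranking of $(v,c)$ and a nonincreasing function $R:(0,1)\to[0,\operatorname{Rev}(v)]$ with the following property. For all $\theta<\theta'$ outside a null set, the conditional laws at $\theta$ and $\theta'$ can be coupled as $(v,c)$ and $(v',c')$ so that*
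$$
(1-\theta')\,\mathbb E[c'\mid v,c]\le(1-\theta)c, \tag{3}
$$
$$
\mathbb E\Big[\max_x\mathbb E\big[(1-\theta)v(x)-(1-\theta')v'(x)\mid v,c\big]\Big]\le R(\theta)-R(\theta'). \tag{4}
$$

Condition (4) says that the couplings certify the optimal profit of the productive component alone. Condition (3) says that discounted costs fall in expectation along them. In the one-dimensional model under separation, only the condition on costs remains.

**Theorem 3 (Value of an instrument).** *Let the productive component be regular, and let $L$ be the length of the curve of $z$ along the productive type $\theta$.*

*(i) For every $\varepsilon>0$, $\;0\le V(\varepsilon)-V_0\le\varepsilon L$.*

*(ii) If the productive component is separating, then $\lim_{\varepsilon\downarrow0}(V(\varepsilon)-V_0)/\varepsilon=L$.*

*(iii) Write $c=-z$. If $D(\theta)c$ is a supermartingale in $\theta$, then $V(1)=V_0$. If the productive component is separating, the converse holds.*

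Under profit maximization, $L$ does not depend on $u$ or $s$. An instrument therefore has the same marginal value in every separating problem. Yang's positive correlation condition gives a coupling with $c'\le c$, so it implies the condition in (iii).

### 3.1 Discussion of Intuition with One Good

With one good, the distance between point masses at $a$ and $b$ is $(a-b)^+$. If types are ranked by value, the length is the total descent of the ordinary revenue curve. For a continuous, single-peaked curve, this is the monopoly profit. In other cases, random ranks do the work of ironing.

**Example 1 (Two types).** The value is $v_H$ with probability $h\in(0,1)$ and $v_L\in(0,v_H)$ otherwise. Ranking by value gives length $(1-h)v_L+hv_H$, which is the full surplus.

Instead, let a particle start at $v_L$ and jump to $v_H$ at rate $h/(1-h)$. Stop it at an independent unit exponential time $\tau$, and assign the rank $1-e^{-\tau}$. The stopped particle has the right distribution. Its value minus its drift is $v_L-\frac h{1-h}(v_H-v_L)$ at the low type and $v_H$ at the high type. These are the virtual values. By the calculation in Section 4.2, the length is the mean of their positive parts, $\max\{v_L,hv_H\}$, which is the optimal profit.

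### 3.2 Discussion of Intuition with One Ordeal

Take a profit-maximizing principal, a separating productive component, and one ordeal. Given $\theta$, its cost is $1-\sigma(\theta)$ or $1+\sigma(\theta)$ with equal probability. Cost and type are uncorrelated. As Section 5.1 shows, the relevant statistic is
$$
\mathbb E\big[(r-(1-\theta)c)^+\mid\theta\big]=\max\Big\{0,\ \frac{r-(1-\theta)(1-\sigma(\theta))}2,\ r-(1-\theta)\Big\}.
$$
The ordeal is useless exactly when this is nondecreasing in $\theta$ for every $r$.

**Example 2 (Rising dispersion).** Let $\sigma(\theta)=\min\{2\theta,1\}$. Each term is nondecreasing, so the ordeal is useless. No decomposition into deterministic paths can show this. By Theorem 3, discounted cost would have to be nonincreasing on almost every path. But its largest possible value, $(1-\theta)(1+2\theta)$, rises on $(0,1/4)$.

**Example 3 (Falling dispersion).** Let $\sigma(\theta)=1-\theta$. The lower discounted cost is $\theta(1-\theta)$, which rises by $1/4$ before it falls. Thus $L=1/8$. The ordeal is profitable, and the optimal gain is $\varepsilon/8+o(\varepsilon)$.

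## 4 Proof of the Main Results

A ***menu*** is a nonempty finite list of options $(\lambda_k,p_k)\in\Delta(Y)\times\mathbb R$. It need not contain an outside option. We identify it with its indirect utility $\varphi(z)=\max_k(\lambda_k\cdot z-p_k)$, and write $P\varphi=\int\varphi\,dP$. The next two lemmas are proved in the appendix.

**Lemma 1 (Coupling).** *Let $P$ be a probability measure and $m$ a finite measure of mass at least one on $C(Y)$, both with finite first moments. The joint laws of $(Z,Z')$ with $Z\sim P$ and $\operatorname{law}(Z')\le m$ form a weakly compact set. On it, $e$ is lower semicontinuous and*
$$
\min e(Z,Z')\le\sup_\varphi\,(P\varphi-m\varphi^+).
$$
*The infimum in (1) is attained, and $d(P,Q)=\sup_\varphi(P\varphi-Q\varphi)$.*

In particular, $d$ satisfies the triangle inequality.

**Lemma 2 (Polygons).** *There is a set $T\subseteq(0,1)$ of full measure such that, for every $T'\subseteq T$ of full measure, $L$ is the supremum of the polygon sums*
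$$
\sum_{j=0}^{n-1}\omega(\theta_j)\,d(Q_{\theta_j},Q_{\theta_{j+1}}),\qquad \theta_0<\dots<\theta_n\text{ in }T'.
$$

We first show that the length bounds the value of every mechanism. We then construct a shortest ranking. Finally, we construct mechanisms that earn the length to first order.

### 4.1 Length Bound

**Lemma 3.** *In the one-dimensional model with $\varepsilon=1$, every mechanism satisfies*
$$
\mathbb E\big[\Lambda(\theta)u_\theta(x,\theta)+\lambda\cdot z-(1-g(\theta))U\big]\le L.
$$
*The same holds when $u\equiv0$.*

*Proof.* Terms involving a random $x$ denote expectations over its lottery. IC gives $|U(\theta,z)-U(\theta',z')|\le2\|u\|+\|z-z'\|$, so $U$ is integrable. Put
$$
W(\theta)=\mathbb E[U\mid\theta],\qquad S(\theta)=\mathbb E[\lambda\cdot z\mid\theta].
$$
Fix $\theta<\theta'$ outside a null set. Collect the options of all types of rank $\theta$ into the function
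$$
\varphi(\zeta)=\sup_z\Big\{\lambda(\theta,z)\cdot\zeta+D(\theta')\big[u(x(\theta,z),\theta')-t(\theta,z)\big]\Big\}.
$$
Downward IC gives $\varphi(D(\theta')z')\le D(\theta')U(\theta',z')$. Using the option of type $(\theta,z)$ itself gives
$$
\varphi(D(\theta)z)\ge D(\theta')\big[U(\theta,z)+u(x,\theta')-u(x,\theta)\big]+(D(\theta)-D(\theta'))\,\lambda\cdot z.
$$
The function $\varphi$ is a finite supremum of 1-Lipschitz functions on a separable space, so it is an increasing limit of menus. By Lemma 1, $Q_\theta\varphi-Q_{\theta'}\varphi\le d(Q_\theta,Q_{\theta'})$. Therefore
$$
W(\theta)-W(\theta')+\mathbb E[u(x,\theta')-u(x,\theta)\mid\theta]+\Big(\frac{D(\theta)}{D(\theta')}-1\Big)S(\theta)\le\frac{d(Q_\theta,Q_{\theta'})}{D(\theta')}.
$$

Set $\theta'=\theta+\delta$, multiply by $\Lambda(\theta)/\delta$, and integrate over $[a,b]\subset(0,1)$, where $a$ and $b$ are Lebesgue points of $W$. Uniformly on $[a,b]$, we have $\Lambda(\theta)/D(\theta+\delta)=(1+o(1))\,\omega(\theta)$. Moreover,
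$$
\frac1\delta\int_a^b\omega(\theta)\,d(Q_\theta,Q_{\theta+\delta})\,d\theta\le L,
$$
because the left side is an average of polygon sums over shifted grids of mesh $\delta$. Letting $\delta\downarrow0$ and using $\Lambda'=g-1$ and $D'=-D/\Lambda$, we obtain
$$
\int_a^b\big(\Lambda\,\mathbb E[u_\theta\mid\theta]+S-(1-g)W\big)\,d\theta\le L+\Lambda(b)W(b)-\Lambda(a)W(a).
$$

Since $W$ is integrable and $\Lambda(b)=O(1-b)$, there are Lebesgue points $b\uparrow1$ with $\Lambda(b)W(b)\to0$. If $\Lambda(0)=0$, the same argument applies as $a\downarrow0$. Otherwise, IR gives $W(a)\ge0$. The claim follows. ∎

### 4.2 Shortest Ranking

*Proof of Theorem 1.* Given any ranking, regard a mechanism as a function of $(\theta,z)$ that ignores $\theta$. Lemma 3 with $u=g=0$ gives $\mathbb E[t]\le L$. It remains to find a ranking with $L\le\operatorname{Rev}(z)$.

**Step 1.** We construct approximate virtual values. Fix $\beta\in(0,1)$ and apply Lemma 1 with $P=\mu$ and $m=\beta^{-1}\operatorname{law}(\beta z)$. Write the options of an arbitrary menu $\varphi$ as $(\lambda_k,\beta p_k)$, and put
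$$
\psi_a(z)=\max\Big\{0,\max_k(\lambda_k\cdot z-ap_k)\Big\}.
$$
Then $P\varphi-m\varphi^+\le\mathbb E[\psi_\beta-\psi_1]$.

Offering these lotteries at prices $ap_k$, together with the free outcomes, is a mechanism. Let $p(a,z)$ be the value of $p_k$ at the chosen option, or zero if a free outcome is chosen. Then $\mathbb E[a\,p(a,z)]\le\operatorname{Rev}(z)$. The envelope formula gives
$$
\mathbb E[\psi_\beta-\psi_1]=\int_\beta^1\mathbb E[p(a,z)]\,da\le\operatorname{Rev}(z)\log(1/\beta).
$$
Lemma 1 therefore provides a pair $(z,z')$ with $z\sim\mu$ and $\nu:=\operatorname{law}(z')\le\mu/\beta$, such that
$$
\Phi(z):=\frac{z-\beta\,\mathbb E[z'\mid z]}{1-\beta}\quad\text{satisfies}\quad\mathbb E\big[\max\Phi(z)\big]\le\operatorname{Rev}(z)\,\frac{\log(1/\beta)}{1-\beta}. \tag{5}
$$
Here the maximum is over outcomes. It is nonnegative, as noted after (1).

**Step 2.** We turn this pair into a ranking. Let $K$ be the kernel of $z'$ given $z$. The measure $\mu_0=(\mu-\beta\nu)/(1-\beta)$ is a probability measure, and $\mu=(1-\beta)\mu_0+\beta\mu K$. Iterating,
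$$
\mu=(1-\beta)\sum_{n\ge0}\beta^n\mu_0K^n. \tag{6}
$$
Take three independent objects: a Markov chain $(z_n)$ with initial law $\mu_0$ and kernel $K$, a Poisson process $N$ of rate $\beta/(1-\beta)$, and a unit exponential time $\tau$. Then $\Pr(N_\tau=n)=(1-\beta)\beta^n$. By (6), the pair $(1-e^{-\tau},z_{N_\tau})$ is a ranking. Its curve at $\theta=1-e^{-t}$ is the law of $Z_t=e^{-t}z_{N_t}$.

When the chain is at $z$, the drift of $Z_t$ is
$$
e^{-t}\Big(-z+\frac\beta{1-\beta}\big(\mathbb E[z'\mid z]-z\big)\Big)=-e^{-t}\Phi(z).
$$
By (6), $\mathbb E\|z_n\|=O(\beta^{-n})$, so the total size of the jumps on a bounded time interval is integrable. Hence $Z_t+\int_0^te^{-r}\Phi(z_{N_r})\,dr$ is a martingale. For $t<t'$, it follows that
$$
e(Z_t,Z_{t'})\le\int_t^{t'}e^{-r}\,\mathbb E\big[\max\Phi(z_{N_r})\big]\,dr.
$$
Summing over a polygon and using Lemma 2 gives $L\le\mathbb E[\max\Phi(z_{N_\tau})]$. As $\beta\uparrow1$, the bound (5) tends to $\operatorname{Rev}(z)$. Thus the infimum of $L$ over rankings is $\operatorname{Rev}(z)$.

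**Step 3.** The infimum is attained. Rankings have fixed marginals, so they form a weakly compact set. For each interval $I$ and menu $\varphi$, the quantity
$$
Q_I\varphi=|I|^{-1}\,\mathbb E\big[\mathbf 1_I(\theta)\,\varphi((1-\theta)z)\big]
$$
is continuous on this set. Indeed, the integrand is continuous outside a set that is null under every ranking, and it is bounded by a constant plus $\|z\|$. By Lemma 1, $L$ is a supremum of continuous functions. It is therefore lower semicontinuous and attains its minimum. ∎

Theorem 2 follows by splitting each step of a shortest curve into its two components. The details are in Appendix A.3.

### 4.3 Perturbation Lemma

To earn the length, we attach a menu to each productive contract, with prices proportional to $1/D$. With this scaling, a change in the agent's payment within the menu is offset, to first order, by the change in his productive choice. Only his indirect utility from the menu matters.

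**Lemma 4.** *Let the productive component be regular, with $x^*$ of class $C^1$ and $x^{*\prime}>0$ on an open interval $I\subseteq(0,1)$. Take finitely many menus $\varphi_j$, and nonnegative $C^1$ functions $\eta_j$ with compact support in $I$ and $\sum_j\eta_j\le\omega$. Then*
$$
\liminf_{\varepsilon\downarrow0}\frac{V(\varepsilon)-V_0}\varepsilon\ge\sum_j\int\eta_j'(\theta)\,Q_\theta\varphi_j\,d\theta.
$$

*Proof.* Put $\rho_j=\eta_j/\omega$, and choose $[a,b]\subset I$ whose interior contains all the supports. The agent reports $r\in[0,1]$ and receives the contract $(x^*(r),t^*(r))$. With probability $\rho_j(r)$, he must also choose an option $(\lambda_j,p_j)$ from menu $j$ and pay $\varepsilon p_j/D(r)$ for it. With the remaining probability, he chooses a free outcome. His payoff is $B(r,\theta)+\varepsilon w(r,z)$, where
$$
B(r,\theta)=u(x^*(r),\theta)-t^*(r),\qquad w(r,z)=\sum_j\rho_j(r)\frac{\varphi_j(D(r)z)}{D(r)}.
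$$

By increasing differences, $B(\cdot,\theta)$ is nondecreasing up to $\theta$ and nonincreasing afterward. Since $w$ vanishes outside $(a,b)$, a globally optimal report exists in $[a,b]\cup\{\theta\}$. Select it and the options measurably. The resulting direct mechanism is IC. It is IR because reporting zero yields $B(0,\theta)\ge0$.

For $r\in I$, we have $B_r(r,\theta)=k(r,\theta)(\theta-r)$, where
$$
k(r,\theta)=x^{*\prime}(r)\int_0^1u_{x\theta}\big(x^*(r),r+\xi(\theta-r)\big)\,d\xi
$$
is continuous and positive. Suppose that the chosen report lies in $[a,b]$. Let $\bar p=\sum_j\rho_j(r)p_j/D(r)$, so that $\varepsilon\bar p$ is the expected extra payment. Holding the chosen options fixed, the first-order condition in $r$ is
$$
k(r,\theta)(r-\theta)=\varepsilon\dot w,\qquad \dot w:=\sum_j\rho_j'(r)\frac{\varphi_j(D(r)z)}{D(r)}-\frac{\bar p}{\Lambda(r)}. \tag{7}
$$
Thus every type satisfies $|r-\theta|\le C\varepsilon(1+\|z\|)$ for a fixed constant $C$.

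Let $\pi(r,\theta)=s(x^*(r),\theta)-B(r,\theta)$ be the productive profit. The principal's gain from this type is
$$
\pi(r,\theta)-\pi(\theta,\theta)+\varepsilon\bar p+g(\theta)\big(U-B(\theta,\theta)\big), \tag{8}
$$
and optimality of the report gives $\varepsilon w(\theta,z)\le U-B(\theta,\theta)\le\varepsilon w(r,z)$. The function $\pi$ is bounded, and it is $C^1$ in $r$ near $[a,b]$. So (8) is bounded in absolute value by a constant times $\varepsilon(1+\|z\|)$.

Now fix the type and let $\varepsilon\downarrow0$, so that $r\to\theta$. If $\theta\notin[a,b]$, then (8) eventually vanishes. Otherwise, the first-order condition $s_x=\Lambda u_{x\theta}$ at $x^*(\theta)$ gives $\pi_r(\theta,\theta)=\Lambda(\theta)k(\theta,\theta)$. By (7), the gain divided by $\varepsilon$ is
$$
\Lambda(r)\dot w+\bar p+g(r)w(r,z)+o(1)=\sum_j\frac{\Lambda(r)\rho_j'(r)+g(r)\rho_j(r)}{D(r)}\,\varphi_j(D(r)z)+o(1).
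$$
The fraction equals $(\omega\rho_j)'(r)=\eta_j'(r)$. In both cases, the limit is $\sum_j\eta_j'(\theta)\varphi_j(D(\theta)z)$. Dominated convergence completes the proof. ∎

*Proof of Theorem 3.* (i) Offering only the free outcomes alongside $(x^*,t^*)$ yields $V_0$. The objective of any mechanism is
$$
\mathbb E[J(x,\theta)]+\mathbb E[\Lambda u_\theta+\varepsilon\lambda\cdot z-(1-g)U].
$$
The first term is at most $V_0$. By Lemma 3 applied to $\varepsilon z$, the second is at most $\varepsilon L$.

(ii) Fix intervals $I_0<\dots<I_n$ and menus $\varphi_0,\dots,\varphi_{n-1}$. Let $\chi_j$ rise linearly from zero to one on $I_j$, equal one between $I_j$ and $I_{j+1}$, fall linearly to zero on $I_{j+1}$, and vanish elsewhere. Then $\sum_j\chi_j\le1$.

Smooth these functions by averaging over small shifts to the right, and let $\eta_j$ be $\omega(\min I_j)$ times the smoothed $\chi_j$. Since $\omega$ is nondecreasing, $\sum_j\eta_j\le\omega$. As the smoothing vanishes, the bound in Lemma 4 tends to
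$$
\sum_j\omega(\min I_j)\big(Q_{I_j}\varphi_j-Q_{I_{j+1}}\varphi_j\big).
$$
The supremum of these sums is $L$ by Lemma 1. Together with (i), this proves (ii).

(iii) By Lemma 2, $L=0$ exactly when $d(Q_\theta,Q_{\theta'})=0$ for all $\theta<\theta'$ outside a null set. The infimum in (1) is attained and its integrand is nonnegative, so this is the supermartingale condition. Sufficiency now follows from (i).

For necessity, note that $V(1)\ge V(\varepsilon)$ when $\varepsilon\le1$. Indeed, the principal can use the lottery $\lambda$ with probability $\varepsilon$ and otherwise give the reported type his best free outcome. This preserves truthful payoffs and weakly lowers the payoff from every deviation. If $L>0$, part (ii) then gives $V(1)>V_0$. ∎

**Remark.** Lemma 4 is local. In a regular problem with exclusion or other pooling, the supermartingale condition is still necessary on every open interval where $x^*$ is $C^1$ with positive derivative.

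## 5 Applications

### 5.1 Monopoly Pricing with One Ordeal

Let $g=0$, and let the second component be a single task with scalar cost $c\ge0$.

**Proposition 1.** *Suppose that the productive component is separating. The task is useless if and only if, outside a null set of ranks,*
$$
\theta\mapsto\mathbb E\big[(r-(1-\theta)c)^+\mid\theta\big]
$$
*is nondecreasing for every $r\ge0$.*

*Proof.* As a function of the discounted cost $C=(1-\theta)c$, a menu is convex and piecewise linear, with slopes in $[-1,0]$. Up to a constant, it is a convex combination of $-C$ and functions $(r-C)^+$ with $r\ge0$. Also $-C=\lim_{r\to\infty}[(r-C)^+-r]$. By Lemma 1,
$$
d(P,Q)=\sup_{r\ge0}\big[P(r-C)^+-Q(r-C)^+\big].
$$
Apply Theorem 3. ∎

The function $(r-C)^+$ is the value of an optional rebate for performing the task. Thus menus consisting of a single rebate suffice in Lemma 4.

**Corollary 1.** *Suppose also that $c$ given $\theta$ is lognormal, with continuous mean $m(\theta)$ and continuous log standard deviation $\sigma(\theta)>0$. The task is useless if and only if $(1-\theta)m(\theta)$ is nonincreasing and $\sigma(\theta)$ is nondecreasing.*

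*Proof.* Under these conditions, the discounted cost at a higher rank has the law of the discounted cost at a lower rank times an independent factor of mean at most one. Conversely, letting $r\to\infty$ in Proposition 1 gives the condition on the mean. If $\sigma(\theta)>\sigma(\theta')$ with $\theta<\theta'$, the distribution function of discounted cost is strictly larger at rank $\theta$ near zero. The test then fails for small $r$. ∎

In this family, positive correlation in the sense of first-order dominance requires $\sigma$ to be constant.

### 5.2 Product Lines without Separability

Return to a general screening problem. Suppose that $Y$ contains a ***product line*** $X$ with at least two points, on which $z(x)=u(x,\theta)$. Values for the other outcomes, such as bundles, damaged versions, or goods combined with ordeals, are unrestricted. Set $s=u$ and $g=0$, and define
$$
R(\theta)=\int_\theta^1J(x^*(r),r)\,dr.
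$$

**Proposition 2.** *Suppose that the product line is regular. If $R(\theta)-(1-\theta)z$ is a supermartingale in $\theta$, then selling only the product line is optimal. If the product line is separating, the converse holds.*

The proof is in Appendix A.4. The sufficiency part covers pure bundling, where $X$ consists of the outside option and the grand bundle. Among buyers, the function in the proposition is then $1-\theta$ times the loss from receiving another bundle in place of the grand bundle.

### 5.3 Commodity Taxation

Consider the quasilinear income tax model of Diamond (1998). Here $\theta$ is the rank of ability, $x$ is earnings, $u=s$ is earnings less the disutility of work, and $t$ is the total tax. The welfare weights integrate to one, so a lump sum can balance the budget without changing the objective.

Agents also consume a basket $y\in Y$, whose utility enters additively. Let $c(y)\ge0$ be the consumer surplus that an agent loses, at producer prices, by consuming $y$ in place of his favorite basket. After subtracting a type-specific constant, this is our model with $z=-c$ and $Y_0=Y$. Choosing a free outcome means shopping in undistorted markets.

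**Proposition 3.** *Suppose that the income tax problem is separating. An income tax with undistorted goods markets is optimal among all mechanisms if and only if $D(\theta)c$ is a supermartingale in $\theta$.*

This is Theorem 3(iii). It gives the exact scope, in this model, of the theorem of Atkinson and Stiglitz (1976). Doligalski, Dworczak, Akbarpour, and Kominers (2025) prove that independence of tastes and ability suffices.

If favorite baskets are unique, a supermartingale coupling must preserve them, because $c(y)=0$ forces $c'(y)=0$. Undistorted purchases must therefore be independent of ability, in line with the first-order analysis of Saez (2002).

That requirement is not sufficient. Let $Y$ be an interval and $c(y)=\kappa(\theta)(y-y^*)^2$, where $y^*\in Y$ is independent of $\theta$ and $\kappa$ is positive and $C^1$. Proposition 3 then reduces to $(D\kappa)'\le0$, that is,
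$$
\Lambda(\theta)\,\frac{\kappa'(\theta)}{\kappa(\theta)}\le1\quad\text{for all }\theta\in(0,1).
$$
Markets should be distorted when demand becomes less price-sensitive with ability faster than this bound allows, even though every ability level has the same distribution of purchases.

## 6 Conclusion

Every quasilinear screening problem with private values and a finite mean has a ranking of types whose revenue curve measures the optimal profit. This characterizes when costly instruments are useless. For a separating one-dimensional productive component, the characterization is a supermartingale test on primitives, and the length is the marginal value of the instruments.

With pooling, a shortest ranking still exists, but we have no closed form for it. Finding such rankings in particular bundling problems, and allowing fully interdependent values, are natural next questions.

## Appendix A: Omitted Proofs

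### A.1 Proof of Lemma 1

Let $\Pi$ be the stated set of joint laws. It is nonempty, convex, tight, and weakly closed, hence compact. Let $\mathcal A$ be the convex set of Borel maps $\alpha:C(Y)\to\Delta(Y)$ with finitely many values, and put
$$
H(\gamma,\alpha)=\mathbb E_\gamma[\alpha(Z)\cdot(Z-Z')].
$$
Choosing the best of finitely many points from a dense sequence in $Y$ shows that $\sup_\alpha H(\gamma,\alpha)=e(Z,Z')$.

For fixed $\alpha$, the map $H(\cdot,\alpha)$ is a constant plus finitely many terms $-\mathbb E_\gamma[\mathbf 1_B(Z)\,\lambda\cdot Z']$. Truncate $\lambda\cdot Z'$, and then approximate $\mathbf 1_B$ in $L^1(P)$ by bounded continuous functions. Both errors are uniform on $\Pi$. Thus $H(\cdot,\alpha)$ is continuous and $e$ is lower semicontinuous.

The function $H$ is affine in each argument and continuous in the argument that ranges over a compact convex set. The minimax theorem (Fan 1953) therefore gives $\min_\gamma\sup_\alpha H=\sup_\alpha\min_\gamma H$.

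Fix $\alpha$ with values $\lambda_k$ on sets $B_k$, and put $w_k=P(B_k)$. Maximizing $\mathbb E_\gamma[\alpha(Z)\cdot Z']$ is a transport problem between $m$ and the masses $w_k$, completed by a dummy point with the remaining mass and reward zero. Kantorovich duality for continuous rewards with an integrable bound (Villani 2009, Theorem 5.10) gives
$$
\max_\gamma\mathbb E_\gamma[\alpha(Z)\cdot Z']=\inf_p\Big\{\sum_kw_kp_k+m\varphi_p^+\Big\},\qquad\varphi_p(z)=\max_k(\lambda_k\cdot z-p_k).
$$
Consequently,
$$
\min_\gamma H(\gamma,\alpha)=\sup_p\Big\{\sum_k\int_{B_k}(\lambda_k\cdot z-p_k)\,dP-m\varphi_p^+\Big\}\le\sup_\varphi\,(P\varphi-m\varphi^+).
$$

When $m=Q$ is a probability measure, $\Pi$ is the set of couplings. Since $\varphi^+\ge\varphi$, we get $d(P,Q)\le\sup_\varphi(P\varphi-Q\varphi)$. Conversely, if $\alpha(Z)$ is the lottery chosen by $Z$ from $\varphi$, then $\varphi(Z)-\varphi(Z')\le\alpha(Z)\cdot(Z-Z')$. Taking expectations gives the reverse inequality. ∎

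### A.2 Proof of Lemma 2

By dominated convergence, the supremum in Lemma 1 may be restricted to a fixed countable family of menus. Take those with rational prices whose lotteries put rational weights on finitely many points of a countable dense subset of $Y$.

Let $T$ consist of the ranks at which $Q_\theta$ has a finite first moment and which are Lebesgue points of $\theta\mapsto Q_\theta\varphi$ for every menu in this family. Given a polygon in $T$, fix one such menu for each side, and shrink intervals around the vertices. Since $\omega$ is continuous, the polygon sum is at most $L$.

Conversely, given $I_0<\dots<I_n$, draw each $\theta_j$ uniformly from $I_j$. Almost surely, all the draws lie in $T'$. Lemma 1 gives
$$
d(Q_{I_j},Q_{I_{j+1}})\le\mathbb E\,d(Q_{\theta_j},Q_{\theta_{j+1}}).
$$
Since $d\ge0$ and $\omega(\min I_j)\le\omega(\theta_j)$, the interval sum is at most an average of polygon sums in $T'$. ∎

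### A.3 Proof of Theorem 2

We first record an inequality. Given a polygon, join optimal couplings of its consecutive vertices into a Markov chain $Z_0,\dots,Z_n$. Let $\Delta_j$ be the maximum over outcomes of $\mathbb E[Z_j-Z_{j+1}\mid Z_j]$. By the tower property, for $i<l$,
$$
\max\mathbb E[Z_i-Z_l\mid Z_i]\le\mathbb E\Big[\sum_{j=i}^{l-1}\Delta_j\ \Big|\ Z_i\Big]. \tag{A.1}
$$

For the valuation $v-c$, the maximum over $(x,y)$ splits, so $e=e^A+e^B$. Here $e^A$ is the left side of (4). The term $e^B$ is nonnegative and vanishes exactly when (3) holds. Inequality (A.1) holds for each component separately. Both terms are lower semicontinuous in the coupling, by the proof of Lemma 1.

Suppose that (3) and (4) hold. Polygon sums telescope and are at most $\operatorname{Rev}(v)$. Theorem 1 gives $\operatorname{Rev}(v-c)\le\operatorname{Rev}(v)$. The reverse inequality holds because the principal can ignore the instruments.

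Conversely, suppose that costly screening is useless. Take a shortest ranking for $v-c$, whose length is $\operatorname{Rev}(v)$. Let $R(\theta)$ be the supremum of its polygon sums with vertices in $T\cap[\theta,1)$. This function is nonincreasing and takes values in $[0,\operatorname{Rev}(v)]$. By concatenation, every polygon sum with vertices in $T\cap[\theta,\theta']$ is at most $R(\theta)-R(\theta')$.

Fix $\theta<\theta'$ in $T$ and $\delta>0$. By Theorem 1 applied to $v$ alone, some polygon in $T$ has productive sum at least $\operatorname{Rev}(v)-\delta$. Adding $\theta$ and $\theta'$ as vertices does not lower this sum.

Form the Markov chain above for the joint valuation. Its terms $e^A+e^B$ sum to at most $\operatorname{Rev}(v)$. By Jensen's inequality, each $e^A$ is at least the distance between the corresponding productive marginals. Hence the terms $e^B$ sum to at most $\delta$.

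By (A.1), the induced coupling of ranks $\theta$ and $\theta'$ has $e^A\le R(\theta)-R(\theta')$ and $e^B\le\delta$. Let $\delta\downarrow0$. Compactness and lower semicontinuity give a coupling that satisfies (3) and (4). ∎

### A.4 Proof of Proposition 2

The rank $\theta$ can be read from $z$ by strict increasing differences, and the product line earns $V_0=R(0)$.

If the supermartingale condition holds, then $0\le d(Q_\theta,Q_{\theta'})\le R(\theta)-R(\theta')$ outside a null set. The continuous function $R$ is therefore nonincreasing, and $L\le R(0)$. Theorem 1 gives optimality.

Conversely, suppose that the product line is separating and optimal. Consider the auxiliary problem with payoff $u(x,\theta)+\varepsilon z(y)-t$, whose second component is the entire valuation $z$. Any mechanism for it gives one for the original problem: deliver $x$ with probability $1/(1+\varepsilon)$, deliver $y$ otherwise, and charge $t/(1+\varepsilon)$. Thus $V(\varepsilon)\le(1+\varepsilon)V_0$, and Theorem 3(ii) gives $L\le R(0)$.

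Fix $\theta<\theta'$ in $T$. Take polygons in $T$ through these two ranks, with mesh tending to zero and endpoints tending to $0$ and $1$. Form the chains used in (A.1). Evaluating at the outcome $x^*(\theta_j)$ gives, almost surely,
$$
\Delta_j\ge a_j:=(1-\theta_j)u(x^*(\theta_j),\theta_j)-(1-\theta_{j+1})u(x^*(\theta_j),\theta_{j+1})=\int_{\theta_j}^{\theta_{j+1}}J(x^*(\theta_j),r)\,dr.
$$
Now $\sum_ja_j\to R(0)$, while $\sum_j\mathbb E\Delta_j\le L\le R(0)$. Hence $\sum_j\mathbb E|\Delta_j-a_j|\to0$. The sum of the $a_j$ between $\theta$ and $\theta'$ tends to $R(\theta)-R(\theta')$. By (A.1), the induced couplings $(Z,Z')$ of $Q_\theta$ and $Q_{\theta'}$ satisfy
$$
\mathbb E\Big[\Big(\max_y\mathbb E[Z(y)-Z'(y)\mid Z]-R(\theta)+R(\theta')\Big)^+\Big]\to0.
$$
This functional is lower semicontinuous in the coupling, by the argument of Appendix A.1 with subprobability-valued $\alpha$. It therefore vanishes at a limit coupling. For that coupling, $\mathbb E[R(\theta')-Z'\mid Z]\le R(\theta)-Z$, as required. ∎
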